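\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\altmid}{\,:\,}

\title[A counting proof of van Lambalgen's theorem]{A counting proof of van Lambalgen's theorem for uniformly relative Schnorr randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyabe and Rute proved that van Lambalgen's theorem holds for Schnorr randomness under uniform relativization. Their proof rests on integral tests and an effective form of Lusin's theorem. We give a short proof of both directions which starts from the definitions and uses neither tool. Once a Schnorr test has been cut into clopen pieces, the difficult direction reduces to the fact that a sparse zero-one matrix has few dense rows.
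\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We begin with the classical theorem on the randomness of a join.

\begin{theorem}[van Lambalgen \cite{vL}]\label{thm:vL}
The join $A\oplus B$ is Martin-L\"of random exactly when $A$ is Martin-L\"of random and $B$ is Martin-L\"of random relative to $A$.
\end{theorem}

For Schnorr randomness with the usual relativization, the ``$\Rightarrow$'' direction fails (Merkle et al.\ \cite{MMNRS}, Yu \cite{Yu}), while the ``$\Leftarrow$'' direction holds (Franklin and Stephan \cite{FS11}). The equivalence is restored if relativized tests are required to be tests for every oracle. This way of relativizing originates in the truth-table Schnorr randomness of Franklin and Stephan \cite{FS10}.

\begin{theorem}[Miyabe \cite{Miyabe}, Miyabe and Rute \cite{MR}]\label{thm:main}
The join $A\oplus B$ is Schnorr random exactly when $A$ is Schnorr random and $B$ is Schnorr random uniformly relative to $A$.
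\end{theorem}

Miyabe stated this theorem and proved the ``$\Rightarrow$'' direction. Miyabe and Rute found an error in his argument for ``$\Leftarrow$'' and gave a correct one. The obstacle, as they explain, is that an effectively open set of computable measure may have sections whose measures cannot be computed uniformly. To get around it, they show that $L^1$-computable functions have computable distributions, use the effective Baire category theorem to avoid the atoms of these distributions, and deduce an effective Lusin theorem. They apply this to the marginal of an integral test, truncate the test accordingly, and convert the result back into a sequence of open sets. Rute \cite{Rute} later extended Theorem~\ref{thm:main} to noncomputable measures, again working with integral tests.

Our proof needs none of these steps. We cut the test into clopen sets \emph{before} taking sections. A clopen set of pairs is a finite zero-one matrix, its sections are the rows, and the measure of a row is a rational number found by counting. We can therefore decide which rows are too dense. The dense rows give a test for $A$, and the remaining rows give a uniform test for $B$.

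Both ingredients are old. The passage to clopen sets is a variant of Downey and Griffiths' characterization of Schnorr randomness by total Solovay tests \cite{DG}. Separating large sections from small ones is the idea of the textbook proof of Theorem~\ref{thm:vL} (see \cite{DH,Nies}) and, classically, of Fubini's theorem for null sets (see \cite{Oxtoby}). Tests with clopen components also appear in work on Demuth randomness \cite{BDGNT}, for which Diamondstone, Greenberg and Turetsky \cite{DGT} proved a van Lambalgen theorem. What we add is the observation that these two ingredients, used in this order, suffice for Theorem~\ref{thm:main}.

Section~\ref{sec:clopen} contains two lemmas which pass between Schnorr tests and sequences of clopen sets. In Section~\ref{sec:uniform} we recall uniform relativization and prove Theorem~\ref{thm:main}. No earlier result on randomness is used in the proofs.

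\section{The clopen lemmas}
\label{sec:clopen}

Let $\mu$ be the fair-coin measure on $2^\omega$. The \df{basic open sets} are $\varnothing$ and the cylinders $[\sigma]=\{X\in2^\omega \altmid X\succ\sigma\}$. A clopen set is always presented as a finite list of basic open sets. From such lists one computes Boolean combinations of clopen sets, and also their measures, exactly, as rational numbers.

\begin{definition}
Let $\langle U_n\rangle$ be a sequence of open sets with $\mu(U_n)\leq 2^{-n}$. A \df{code} for $\langle U_n\rangle$ is an element of $\mathbb{N}^\mathbb{N}$ which gives, for each $n$,
\begin{enumerate}
\item a sequence of basic open sets whose union is $U_n$, and
\item a sequence of rationals $\langle q_{n,j}\rangle_j$ with limit $\mu(U_n)$ such that $|q_{n,j'}-q_{n,j}|\leq 2^{-j}$ whenever $j'\geq j$.
\end{enumerate}
If $\langle U_n\rangle$ has a computable code, it is a \df{Schnorr test}. It \df{covers} the elements of $\bigcap_n U_n$. A set is \df{Schnorr random} if no Schnorr test covers it.
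\end{definition}

The first lemma cuts a test into clopen pieces, and the second assembles clopen pieces into a test. Both are standard in substance (compare \cite{DG}).

\begin{lemma}\label{lem:cut}
For every Schnorr test $\langle U_n\rangle$ there is a computable sequence $\langle C_k\rangle$ of clopen sets such that $\mu(C_k)\leq 4^{-k}$ and each element of $\bigcap_n U_n$ lies in infinitely many $C_k$.
\end{lemma}

\begin{proof}
From each basic open set listed for $U_n$, subtract those listed for $U_n$ before it. This partitions $U_n$ into clopen pieces. Merge the pieces for all $n$ into one computable list $\langle I_i\rangle$, keeping repetitions. The sum
\[ \sum_i \mu(I_i)=\sum_n\mu(U_n) \]
is a computable real, because $\mu(U_n)$ is uniformly computable and at most $2^{-n}$. Hence we can compute $i_0<i_1<\cdots$ with $\sum_{i\geq i_k}\mu(I_i)<4^{-k}$. Let
\[ C_k=\bigcup_{i_k\leq i<i_{k+1}} I_i. \]
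Then $\mu(C_k)\leq 4^{-k}$. An element of $\bigcap_n U_n$ lies in $I_i$ for infinitely many $i$, and so in $C_k$ for infinitely many $k$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\langle E_k\rangle$ be any sequence of clopen sets with $\mu(E_k)\leq 2^{-k}$, and let $V_n=\bigcup_{k>n}E_k$. Then $\mu(V_n)\leq 2^{-n}$, and a single algorithm computes a code for $\langle V_n\rangle$ from $\langle E_k\rangle$. Each set which lies in infinitely many $E_k$ belongs to $\bigcap_n V_n$.
\end{lemma}

\begin{proof}
To list $V_n$, concatenate the lists for $E_{n+1},E_{n+2},\ldots$. The rationals $q_{n,j}=\mu\bigl(\bigcup_{n<k\leq n+j}E_k\bigr)$ are nondecreasing in $j$ and satisfy
\[ 0\leq \mu(V_n)-q_{n,j}\leq\sum_{k>n+j}2^{-k}=2^{-n-j}. \]
So they complete the code, and $j=0$ gives $\mu(V_n)\leq 2^{-n}$. The last claim is immediate from the definition of $V_n$.
\end{proof}

\section{Uniformly relative Schnorr randomness}
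\label{sec:uniform}

We use the definition of Miyabe and Rute without change.

\begin{definition}[\cite{Miyabe,MR}]
A family $\langle U^X_n\rangle_{n\in\mathbb{N},X\in2^\omega}$ is a \df{uniform Schnorr test} if there is a total computable map $\Phi\colon 2^\omega\rightarrow\mathbb{N}^\mathbb{N}$ such that, for every $X$, $\Phi(X)$ is a code for $\langle U^X_n\rangle_n$. (In particular, $\mu(U^X_n)\leq 2^{-n}$ for every $X$.) A set $B$ is \df{Schnorr random uniformly relative to $A$} if $B\notin\bigcap_n U^A_n$ for every uniform Schnorr test.
\end{definition}

For $C\subseteq 2^\omega$ and $X\in 2^\omega$, write $C^X=\{Y\in2^\omega \altmid X\oplus Y\in C\}$ for the section of $C$ at $X$. The map $(X,Y)\mapsto X\oplus Y$ carries $\mu\times\mu$ to $\mu$, so for open $C$ we have
\begin{equation}\label{eq:fubini}
\mu(C)=\int\!\mu(C^X)\,d\mu(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
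($\Leftarrow$) Suppose $A\oplus B$ is not Schnorr random. By Lemma~\ref{lem:cut}, it lies in infinitely many members of a computable sequence $\langle C_k\rangle$ of clopen sets with $\mu(C_k)\leq 4^{-k}$.

Compute $\ell_k$ such that $C_k$ is a union of cylinders of length $2\ell_k$. Then the section $C_k^X$ is a clopen set, and both it and its rational measure can be computed from $k$ and $X\upharpoonright\ell_k$. Define
\[
D_k=\{X\in2^\omega \altmid \mu(C_k^X)>2^{-k}\},
\qquad
E_k^X=\begin{cases}
C_k^X & \text{if } X\notin D_k,\\
\varnothing & \text{if } X\in D_k.
\end{cases}
\]
The sets $D_k$ form a computable sequence of clopen sets. By (\ref{eq:fubini}),
\[ 2^{-k}\mu(D_k)\leq\mu(C_k)\leq 4^{-k}, \]
so $\mu(D_k)\leq 2^{-k}$. For \emph{every} $X$, the clopen set $E^X_k$ is computed from $k$ and $X\upharpoonright\ell_k$, and $\mu(E^X_k)\leq 2^{-k}$ by construction. Therefore, by Lemma~\ref{lem:glue}, the sets $\bigcup_{k>n}D_k$ form a Schnorr test and the sets $\bigcup_{k>n}E^X_k$ form a uniform Schnorr test.

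Whenever $A\oplus B\in C_k$, either $A\in D_k$ or $B\in E^A_k$. So one of these alternatives holds for infinitely many $k$. If the first does, then $A$ is not Schnorr random. If the second does, then $B$ is not Schnorr random uniformly relative to $A$.

($\Rightarrow$) This is the routine direction, due to Miyabe \cite{Miyabe}. If a Schnorr test $\langle U_n\rangle$ covers $A$, then the sets $\{X\oplus Y \altmid X\in U_n,\ Y\in2^\omega\}$ form a Schnorr test which covers $A\oplus B$.

Suppose instead that $B\in\bigcap_n U^A_n$ for a uniform Schnorr test given by $\Phi$. Then $A\oplus B$ belongs to each of the sets
\[ W_n=\{X\oplus Y \altmid Y\in U^X_n\}, \]
and it remains to check that they form a Schnorr test. To enumerate $W_n$, add the clopen set $\{X\oplus Y \altmid X\succ\sigma,\ Y\succ\tau\}$ whenever $\Phi$ lists $[\tau]$ at level $n$ using only the oracle prefix $\sigma$. By (\ref{eq:fubini}),
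\[ \mu(W_n)=\int\!\mu(U^X_n)\,d\mu(X)\leq 2^{-n}. \]
Let $q_{n,j}(X)$ be the rational that $\Phi(X)$ gives as its $j$th approximation to $\mu(U^X_n)$. Since $\Phi$ is total and $2^\omega$ is compact, we can search for an $\ell$ such that the computation of $q_{n,j}$ halts on every oracle prefix of length $\ell$. The average of these $2^\ell$ values is within $2^{-j}$ of $\mu(W_n)$. Hence $\mu(W_n)$ is computable uniformly in $n$.
\end{proof}

\begin{remark}
The obstacle identified in \cite{MR} is real. For example, the effectively open set $U=\{X\oplus Y \altmid X\neq 0^\omega\}$ has measure $1$, yet $X\mapsto\mu(U^X)$ is not even continuous. Our proof never computes the measure of a section of the original test. It measures only sections of the sets $C_k$, where (\ref{eq:fubini}) is a finite sum. Deleting the dense rows then forces the bound $\mu(E^X_k)\leq 2^{-k}$ for all oracles at once, and this bound alone makes the measures of the new test computable.
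\end{remark}

\begin{remark}
The two tests built in the ``$\Leftarrow$'' direction are computed from a code for the original test, with no reference to $A$ or $B$. So a single pair of tests accounts for all the joins which that test covers. In \cite{MR} the uniform test is chosen after $A$, by selecting a Lusin approximation which is exact at $A$.
\end{remark}

As in \cite{MR}, the result for ordinary relativization follows.

\begin{corollary}[Franklin and Stephan \cite{FS11}]
Let $A$ be Schnorr random, and let $B$ be Schnorr random relative to $A$. Then $A\oplus B$ is Schnorr random.
\end{corollary}

\begin{proof}
A uniform Schnorr test evaluated at the oracle $A$ is a Schnorr test relative to $A$. Thus $B$ is Schnorr random uniformly relative to $A$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGNT}
L.~Bienvenu, R.~Downey, N.~Greenberg, A.~Nies, and D.~Turetsky.
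Characterizing lowness for Demuth randomness.
\emph{J. Symbolic Logic}, 79(2):526--560, 2014.

\bibitem{DGT}
D.~Diamondstone, N.~Greenberg, and D.~Turetsky.
A van Lambalgen theorem for Demuth randomness.
In \emph{Proceedings of the 12th Asian Logic Conference}, pages 115--124. World Scientific, 2013.

\bibitem{DG}
R.~G. Downey and E.~J. Griffiths.
Schnorr randomness.
\emph{J. Symbolic Logic}, 69(2):533--554, 2004.

\bibitem{DH}
R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}.
Springer, 2010.

\bibitem{FS10}
J.~N.~Y. Franklin and F.~Stephan.
Schnorr trivial sets and truth-table reducibility.
\emph{J. Symbolic Logic}, 75(2):501--521, 2010.

\bibitem{FS11}
J.~N.~Y. Franklin and F.~Stephan.
Van Lambalgen's theorem and high degrees.
\emph{Notre Dame J. Formal Logic}, 52(2):173--185, 2011.

\bibitem{MMNRS}
W.~Merkle, J.~S. Miller, A.~Nies, J.~Reimann, and F.~Stephan.
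Kolmogorov-Loveland randomness and stochasticity.
\emph{Ann. Pure Appl. Logic}, 138:183--210, 2006.

\bibitem{Miyabe}
K.~Miyabe.
Truth-table Schnorr randomness and truth-table reducible randomness.
\emph{Math. Logic Quarterly}, 57(3):323--338, 2011.

\bibitem{MR}
K.~Miyabe and J.~Rute.
Van Lambalgen's theorem for uniformly relative Schnorr and computable randomness.
In \emph{Proceedings of the 12th Asian Logic Conference}, pages 251--270. World Scientific, 2013.
arXiv:1209.5478.

\bibitem{Nies}
A.~Nies.
\emph{Computability and Randomness}.
Oxford University Press, 2009.

\bibitem{Oxtoby}
J.~C. Oxtoby.
\emph{Measure and Category}.
Springer, second edition, 1980.

\bibitem{Rute}
J.~Rute.
Schnorr randomness for noncomputable measures.
\emph{Information and Computation}, 258:50--78, 2018.
arXiv:1607.04679.

\bibitem{vL}
M.~van Lambalgen.
The axiomatization of randomness.
\emph{J. Symbolic Logic}, 55(3):1143--1167, 1990.

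\bibitem{Yu}
L.~Yu.
When van Lambalgen's theorem fails.
\emph{Proc. Amer. Math. Soc.}, 135(3):861--864, 2007.

\end{thebibliography}

\end{document}
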